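\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}[1]{\frac{\textup{d}#1}{#1}}
\newcommand{\im}{\textup{i}}
\newcommand{\Complex}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\textup A}
\newcommand{\C}{\textup C}
\newcommand{\Ser}{\mathscr S}
\newcommand{\la}{\lambda}

\begin{document}

\title[The Cho--Song identities]
{Elliptic Fourier transforms and the Cho--Song identities
for Argyres--Douglas indices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Maruyoshi--Song elliptic hypergeometric integrals on the root
systems A$_n$ and C$_n$ satisfy a recursion in the rank whose step is the
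univariate elliptic Fourier transform. This proves, for all ranks and all
fugacities, the four identities conjectured by Cho and Song for the
superconformal indices of the Argyres--Douglas theories $(A_1,A_N)$ and
$(A_1,D_N)$. In type C we also determine the Macdonald limit of the integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of elliptic hypergeometric integrals began with Spiridonov's
elliptic beta integral \cite{Spiridonov01}. Its extensions to the root systems
A$_n$ and C$_n$, together with transformations between integrals of different
dimensions, were proved by Rains \cite{Rains10}. Dolan and Osborn \cite{DO09}
recognized these results as the equalities of superconformal indices predicted
by Seiberg duality. Since then, proposed dualities between four-dimensional
gauge theories have been a steady source of conjectural integral identities.

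The kernel of the beta integral also defines an operator $M(c)$, the elliptic
Fourier transform, which lifts the Bailey lemma from series to integrals
\cite{Spiridonov04}. Spiridonov and Warnaar \cite{SW06} proved that $M(c)$ is
inverted by $M(c^{-1})$, and obtained similar results on root systems. Their
central idea is to regard a beta kernel as a transform acting on arbitrary
functions, and to exploit the parameter values at which it reproduces the
function. Gadde, Rastelli, Razamat and Yan \cite{GRRY10} used this inversion to
compute the index of the $E_6$ superconformal theory.

Argyres--Douglas theories are among the simplest interacting $\mathcal N=2$
superconformal theories, but have no $\mathcal N=2$ Lagrangian. Maruyoshi and
Song \cite{MS17a,MS17b}, and Agarwal, Maruyoshi and Song \cite{AMS16}, found
$\mathcal N=1$ gauge theories that flow to the series $(A_1,A_N)$ and
$(A_1,D_N)$. The full index is thereby expressed as an integral of Selberg type
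on A$_n$ or C$_n$. Its Macdonald limit should agree with $q$-series predicted by
Buican and Nishinaka \cite{BN16} and by Song \cite{Song16}. The limit is
singular, and to our knowledge this agreement has only been tested by series
expansion.

Recently Cho and Song \cite{CS26} proposed a second description of the same
theories, in which one gauge group of rank $n$ is replaced by a chain of $n$
copies of SU$(2)$. This gives four families of conjectural identities. They
checked the cases $n=2,3$ to low orders and asked for an analytic proof. Huang,
Ren and Wang \cite{HRW26} derived the identity for the rank-one theory $H_1$ from
van de Bult's transformation \cite{vdB11}, and proved all four families in the
generalized Coulomb limit, in which one nome tends to zero. For $n\geq 2$ and
generic fugacities the conjectures have remained open.

We prove them here. First, we establish a transformation with an extra free
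parameter $c$, in which an integral of rank $n$ is written as a univariate
transform of an integral of rank $n-1$ (Theorem~\ref{thmmain}). Second, we
specialize $c$ to show that the Maruyoshi--Song integrals form an integral Bailey
chain (Theorem~\ref{thmrec}). Iteration gives all four Cho--Song identities
(Theorem~\ref{thmCS}), and the Spiridonov--Warnaar inversion gives a formula that
lowers the rank. Third, we compute the Macdonald limit for $(A_1,A_{2n})$ and
$(A_1,D_{2n+1})$, coefficient by coefficient (Theorem~\ref{thmMac}). We do not
treat the Macdonald limit in type A. All our statements concern the integrals,
and no physical assumption is used.

The proof of Theorem~\ref{thmmain} starts at $c=1$, where the beta kernels on
both sides become reproducing kernels. A $q$-difference equation then carries
the identity to all $c$. The use of residues and difference equations to
determine an index goes back to Gaiotto, Rastelli and Razamat \cite{GRR13}. Our
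equation is of the same kind as the kernel identities of \cite{KNS09}, and the
reduction to a Zariski dense set inside a formal expansion follows Rains
\cite{Rains18}.

\section{Notation and preliminaries}

Throughout, $q,t,h$ are non-zero complex parameters and $p$ is defined by
\begin{equation*}
pq=h^2t.
\end{equation*}
We assume that $\abs p,\abs q,\abs t<1$. Let $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$
and
\begin{equation*}
\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{\mu,\nu=0}^\infty
\frac{1-p^{\mu+1}q^{\nu+1}/z}{1-zp^\mu q^\nu}.
\end{equation*}
Several arguments denote a product, and so does each sign $\pm$. For example
$\Gamma(cx^\pm y^\pm)=\Gamma(cxy,cx/y,cy/x,c/xy)$. A solidus applies to the whole
product that follows it. We use without comment that
\begin{gather*}
\Gamma(z)\Gamma(pq/z)=1,\qquad \Gamma(qz)=\theta(z)\Gamma(z),\qquad
\Gamma(z^\pm)^{-1}=\theta(z;p)\theta(1/z;q),\\
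\theta(p/z)=\theta(z),\qquad \theta(pz)=\theta(1/z)=-\theta(z)/z.
\end{gather*}

For a root $\alpha$ of C$_n$ the monomial $z^\alpha$ is one of $z_i^{\pm2}$,
$z_i^\pm z_j^\pm$ with $1\le i<j\le n$ in the second case. For a root of A$_n$ it
is $z_i/z_j$ with $1\le i\ne j\le n+1$. With $\T$ the unit circle, put
\begin{align*}
[f]^{\C}_n&=\frac{(p;p)_\infty^n(q;q)_\infty^n}{(2\pi\im)^n2^nn!}
\int_{\T^n}\frac{f(z)}{\prod_\alpha\Gamma(z^\alpha)}\dd{z_1}\cdots\dd{z_n},\\
[f]^{\A}_{n,d}&=\frac{(p;p)_\infty^n(q;q)_\infty^n}{(2\pi\im)^n(n+1)!}
\int\frac{f(z)}{\prod_\alpha\Gamma(z^\alpha)}\dd{z_1}\cdots\dd{z_n}.
\end{align*}
The second integral is over the torus $z_1\cdots z_{n+1}=d$,
$\abs{z_1}=\dots=\abs{z_{n+1}}$, so that $[f]^{\A}_{0,d}=f(d)$. In both types we
write
\begin{equation*}
\langle f\rangle=\Gamma(t)^n\Bigl[f\prod_\alpha\Gamma(tz^\alpha)\Bigr],
\end{equation*}
and $\{f\}$ denotes $[f]$ at $p=0$, where $1/\Gamma(z^\alpha)$ becomes
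$(z^\alpha;q)_\infty$. A subscript $x$, as in $[f]_x$, stands for $[f]^{\C}_1$
with integration variable $x$.

We call the parameters \emph{admissible} if, on the torus, every elliptic gamma
function in the numerator of an integrand has an argument of modulus less than
one. These conditions are linear in the logarithms of the moduli. The admissible
set is therefore connected, and the integrals are holomorphic on it. It is thus
enough to prove an identity on a non-empty open subset.

\section{Beta integrals and the Maruyoshi--Song integrals}

\subsection{Beta integrals}

We need two cases of Gustafson's integrals
\cite[Theorems 2.1 and 4.1]{Gustafson92}, which are the $p\to0$ limits of the
type I elliptic beta integrals. For small $a,w_r$,
\begin{align}
\biggl\{\prod_{i=1}^n\prod_{r=1}^m\frac1{(w_rz_i^\pm;q)_\infty}\biggr\}^{\C}_n
&=\prod_{1\le r<r'\le m}\frac1{(w_rw_{r'};q)_\infty},\qquad m\le 2n+1,
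\label{GusC}\\
\biggl\{\prod_{i=1}^{n+1}\frac1{(a/z_i,w_1z_i,\dots,w_{n+1}z_i;q)_\infty}
\biggr\}^{\A}_{n,d}
&=\frac1{(dw_1\cdots w_{n+1},aw_1,\dots,aw_{n+1};q)_\infty}.\label{GusA}
\end{align}
In \eqref{GusA} it is assumed that $n\ge1$ or $a=0$.

The elliptic Fourier transform is
\begin{equation*}
(M(c)f)(y)=\Gamma(c^2)^{-1}\bigl[\Gamma(cx^\pm y^\pm)f(x)\bigr]_x.
\end{equation*}
Suppose that $\max\{\abs p,\abs q\}<\abs c^2<1$, and that $f(x)=f(1/x)$ is
holomorphic near the annulus $\abs c\le\abs x\le\abs c^{-1}$. For $y\in\T$ define
$M(c^{-1})f$ by the same formula, with $\T$ deformed so as to enclose
$c^{-1}y^{\pm}$ and exclude $cy^\pm$. The inversion formula of
\cite[Theorem 4.1]{SW06} states that
\begin{equation}\label{inv}
M(c)M(c^{-1})f=f\qquad\text{on }\abs c<\abs x<\abs c^{-1}.
\end{equation}
The residue expansion in its proof shows that $(M(c^{-1})f)(y)/\Gamma(y^{\pm2})$
is continuous on $\T$.

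\subsection{The Maruyoshi--Song integrals}

Let
\begin{align*}
J^{\C}_n(y)&=\Bigl\langle\prod_{i=1}^n
\Gamma(hz_i^\pm,hy^{\pm2}z_i^\pm,ht^{-2n}z_i^\pm)\Bigr\rangle^{\C}_n,\\
J^{\A}_n(y)&=\Bigl\langle\prod_{i=1}^{n+1}
\Gamma\bigl(h(y^2z_i)^\pm,ht^{-n}z_i^\pm\bigr)\Bigr\rangle^{\A}_{n,s/y},
\end{align*}
where $s$ is a further parameter. Thus $J_0^{\C}=1$ and
$J_0^{\A}=\Gamma(hs^\pm y^\pm)$. The indices of $(A_1,D_{2n+1})$,
$(A_1,D_{2n+2})$, $(A_1,A_{2n})$ and $(A_1,A_{2n+1})$ given in \cite{AMS16,MS17b}
are, in this order,
\begin{align*}
F^{\C}_n(y)&=\prod_{m=1}^n\frac{\Gamma(t^{2n+2m})}{\Gamma(t^{2m})}\,J^{\C}_n(y),
\qquad
F^{\A}_n(y)=\prod_{m=1}^n\frac{\Gamma(t^{n+m+1})}{\Gamma(t^{m+1})}\,J^{\A}_n(y),\\
E^{\C}_n&=\prod_{m=1}^n\frac{\Gamma(t^{2n+2m+2})}{\Gamma(t^{2m})}
\Bigl\langle\prod_{i=1}^n\Gamma(hz_i^\pm,ht^{-2n-1}z_i^\pm)\Bigr\rangle^{\C}_n,\\
E^{\A}_n&=\prod_{m=1}^n\frac{\Gamma(t^{n+m+2})}{\Gamma(t^{m+1})}
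\Bigl\langle\prod_{i=1}^{n+1}\Gamma(ht^{-n-1/2}z_i^\pm)\Bigr\rangle^{\A}_{n,s}.
\end{align*}
The third $\mathcal N=2$ fugacity, which is called $t$ in \cite{CS26}, is our
$T$. In the four cases $pq/T$ equals $t^{2n+1}$, $t^{n+1}$, $t^{2n+3}$ and
$t^{n+2}$. In \cite[(3.5)]{CS26} one has $s=a_1^{n+1}$ and $y=a_2^{n+1}$.

To treat the two types together we drop the superscript and put
\begin{equation*}
\begin{array}{llll}
\text{type C:}&\quad\tau_n=t^{2n-1},&\quad c_n=ht^{1/2-2n},&\quad\la=1,\\[2pt]
\text{type A:}&\quad\tau_n=t^n,&\quad c_n=ht^{-n},&\quad\la=t.
\end{array}
\end{equation*}
At $y^2=\tau_{n+1}$ two sets of gamma functions in $J_n$ cancel. After rescaling
$z_i$ by $t^{-1/2}$ in type A, this gives
\begin{equation}\label{EF}
E_n=\frac{\Gamma(\tau_{n+1}^2)}{\Gamma(t\tau_{n+1})}F_n(\tau_{n+1}^{1/2}).
\end{equation}

\section{Beta kernels as reproducing kernels}

\subsection{Motivation}

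At $c=1$ formula \eqref{inv} suggests that $M(1)$ is the identity. The mechanism
is the one behind \eqref{inv} itself: two poles pinch the contour, and the factor
$1/\Gamma(c^2)$ removes everything except the residue. The same happens in rank
$n$, where two parameters $a,a'$ with $aa'\to1$ freeze one integration variable.

We shall place $J_n$ in a family that has such a pinch at $c=1$, where it
collapses to $J_{n-1}$. For this we need the reproducing property in an algebraic
form, valid in a power series expansion. It follows from the beta integrals.

\subsection{The reproducing property}

Let $n\ge1$ and let $f$ be a Laurent polynomial in $z$ that is invariant under
the Weyl group. For small $a,a'$ define
\begin{align*}
P^{\C}_f(a,a')&=(aa';q)_\infty
\Bigl\{f\big/{\textstyle\prod_i}(az_i^\pm,a'z_i^\pm;q)_\infty\Bigr\}^{\C}_n,\\
P^{\A}_f(a,a')&=(aa';q)_\infty
\Bigl\{f\big/{\textstyle\prod_i}(a/z_i,a'z_i;q)_\infty\Bigr\}^{\A}_{n,d}.
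\end{align*}
We write $f(\cdot,a)$ for $f$ with its last variable set equal to $a$.

\begin{lemma}\label{lempoly}
The function $P_f$ is a polynomial in $a,a'$, and in type A its coefficients are
Laurent polynomials in $d$. Moreover
\begin{equation*}
P^{\C}_f(a,1/a)=\{f(\cdot,a)\}^{\C}_{n-1},\qquad
P^{\A}_f(a,1/a)=\{f(\cdot,a)\}^{\A}_{n-1,d/a}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $K=\prod_i\prod_{r=1}^n(w_rz_i^\pm;q)_\infty^{-1}$ in type C and
$K=\prod_i\prod_{r=1}^n(w_rz_i;q)_\infty^{-1}$ in type A. We claim that the Taylor
coefficients of $K$ in $w_1,\dots,w_n$ span all invariant Laurent polynomials.

In type A, by the Cauchy identity \cite[VI (4.13)]{Macdonald95}, they span the
Macdonald polynomials $P_\mu(z;q,0)$ for which $\mu$ has at most $n$ parts. Since
$z_1\cdots z_{n+1}=d$, these span all invariants over $\Complex[d^{\pm1}]$. In
type C put $x_i=z_i+1/z_i$. The parts of top degree in $x$ are the Taylor
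coefficients of $\prod_{i,r}(w_rx_i;q)_\infty^{-1}$, which span all symmetric
polynomials in $x_1,\dots,x_n$ for the same reason. Induction on the degree
completes the claim.

It therefore suffices to take $f=K$. By \eqref{GusC} and \eqref{GusA},
\begin{align*}
P^{\C}_K&=\prod_r\frac1{(aw_r,a'w_r;q)_\infty}
\prod_{r<r'}\frac1{(w_rw_{r'};q)_\infty},\\
P^{\A}_K&=\frac1{(da'w_1\cdots w_n;q)_\infty}\prod_r\frac1{(aw_r;q)_\infty}.
\end{align*}
The Taylor coefficients in $w$ are polynomials. At $a'=1/a$ we obtain
$\{K(\cdot,a)\}_{n-1}$, by the same two integrals in rank $n-1$.
\end{proof}

Now fix $q$, and let $p$ be a constant multiple of a positive power of $t$. Let
$\Ser$ be the ring of formal power series in $t$ whose coefficients are Laurent
polynomials in the remaining variables. Integrals of elements of $\Ser$ are taken
term by term.

\begin{proposition}\label{proprep}
Let $f\in\Ser$ be invariant under the Weyl group, and let $a,a',d$ be independent
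of $t$. Then
\begin{equation*}
\frac1{\Gamma(aa')}\Bigl[f\prod_i\Gamma(az_i^\pm,a'z_i^\pm)\Bigr]^{\C}_n
\quad\text{and}\quad
\frac1{\Gamma(aa')}\Bigl[f\prod_i\Gamma(a/z_i,a'z_i)\Bigr]^{\A}_{n,d}
\end{equation*}
belong to $\Ser$. At $a'=1/a$ they equal $[f(\cdot,a)]^{\C}_{n-1}$ and
$[f(\cdot,a)]^{\A}_{n-1,d/a}$ respectively.
\end{proposition}

\begin{proof}
The function $\tilde\Gamma(z)=(z;q)_\infty\Gamma(z)$ is a power series in $p$ with
Laurent polynomial coefficients and constant term $1$. Also
$\tilde\Gamma(1)=1/(p;p)_\infty$. Write each displayed gamma function, and each
$\Gamma(z^\alpha)$, in terms of $\tilde\Gamma$. Absorb the factors $\tilde\Gamma$
into $f$ and apply Lemma~\ref{lempoly} to each coefficient.

When $a'=1/a$ and the last variable equals $a$, the factors $\tilde\Gamma$ that
contain $a$ or $a'$ cancel those $\tilde\Gamma(z^\alpha)$ that involve the last
variable. What remains of them is $\tilde\Gamma(1)^2$. One factor cancels
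$\tilde\Gamma(aa')$, and the other lowers the power of $(p;p)_\infty$ by one.
\end{proof}

\section{Rank-raising formulas on A$_n$ and C$_n$}

\subsection{Main results}

Fix $n\ge1$, let $c$ be a free parameter, and abbreviate
\begin{equation}\label{abbr}
\tau=\tau_n,\qquad b=h/\tau,\qquad \gamma=hb=pq/t\tau,\qquad
v=c^2/\gamma,\qquad Y=y^2.
\end{equation}
Define
\begin{align*}
G^{\C}(c,y)&=\Bigl\langle\prod_{i=1}^n
\Gamma(bz_i^\pm,hz_i^\pm,hv^\pm z_i^\pm,hY^\pm z_i^\pm)\Bigr\rangle^{\C}_n,\\
G^{\A}(c,y)&=\Bigl\langle\prod_{i=1}^{n+1}
\Gamma\bigl(tbz_i,b/z_i,h(vz_i)^\pm,h(Yz_i)^\pm\bigr)\Bigr\rangle^{\A}_{n,d},
\qquad d=\frac{bs}{cy}.
\end{align*}

\begin{theorem}\label{thmmain}
In both types, and for all admissible parameters,
\begin{equation}\label{main}
G(c,y)=\frac{\Gamma(\tau,t\tau)}{\Gamma(\tau^2)}
\Bigl[\Gamma\Bigl(cy^\pm x^\pm,\frac{\gamma y}{c}x^\pm,
\frac{\la\gamma}{cy}x^\pm,\tau x^{\pm2}\Bigr)J_{n-1}(x)\Bigr]_x.
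\end{equation}
\end{theorem}

For $n=1$ both sides are integrals of the kind studied by van de Bult
\cite{vdB11}. The proof is given in Section~\ref{secproof}. The case we are after
is the following.

\begin{theorem}[\textbf{Rank-raising formula}]\label{thmrec}
In both types, for $n\ge1$ and admissible parameters,
\begin{equation}\label{rec}
F_n=\frac{\Gamma(\tau_n)}{\Gamma(t\tau_n)}\,
M(c_n)\bigl(\Gamma(\tau_nx^{\pm2})F_{n-1}(x)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Take $c=c_n$ in \eqref{main}, so that $c^2=\la b^2/t$. This is admissible for small
$h$. On the right the second and third sets of gamma functions cancel, because
$\la\gamma^2/c^2=pq$.

On the left, in type C, we have $hv=ht^{-2n}$ and $h/v=pq/b$. In type A we have
$hv=b=ht^{-n}$, $h/v=pq/tb$ and $d=s/y$. In both cases $G(c_n,y)=J_n(y)$.
Finally, the ratio of the prefactors of $F_n$ and $F_{n-1}$ is
$\Gamma(\tau^2)/\Gamma(c_n^2,t\tau,t\tau)$.
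\end{proof}

\subsection{Consequences of Theorem~\ref{thmrec}}

With $x_{n+1}=y$ put
\begin{multline*}
Q_n(y)=\prod_{n/2<j\le n}\frac1{\Gamma(c_j^2)}
\prod_{j=1}^{\lceil n/2\rceil}\frac1{\Gamma(\tau_j^2)}
\biggl(\frac{(p;p)_\infty(q;q)_\infty}{4\pi\im}\biggr)^{n}\\
\times\int_{\T^n}J_0(x_1)\prod_{j=1}^n
\frac{\Gamma(\tau_j,\tau_jx_j^{\pm2},c_jx_j^\pm x_{j+1}^\pm)}{\Gamma(x_j^{\pm2})}
\dd{x_j}.
\end{multline*}
These are the indices of the SU$(2)^n$ quivers in Tables 2 and 4 of \cite{CS26},
whose node $i$ is our node $n+1-i$. The indices of the quivers in their Tables 3
and 5 are the right-hand sides of the second identity below. (For $n=1$ the
singlet $M_1$ of those two tables is omitted, as explained there.)

\begin{theorem}[\textbf{The Cho--Song identities}]\label{thmCS}
In both types, for all $n\ge1$ and all admissible parameters,
\begin{equation*}
F_n(y)=Q_n(y),\qquad
E_n=\frac{\Gamma(\tau_{n+1}^2)}{\Gamma(t\tau_{n+1})}Q_n(\tau_{n+1}^{1/2}).
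\end{equation*}
\end{theorem}

\begin{proof}
For small $h$ iterate \eqref{rec}. This gives the integral in $Q_n$ with prefactor
$\prod_{j=1}^n\Gamma(c_j^2,t\tau_j)^{-1}$. Separating even and odd $j$ we find
\begin{equation*}
\prod_{j=1}^n\Gamma(t\tau_j)=\prod_{1\le j\le n/2}\Gamma(pq/c_j^2)
\prod_{j=1}^{\lceil n/2\rceil}\Gamma(\tau_j^2),
\end{equation*}
which proves the first identity. The second follows from \eqref{EF}.
\end{proof}

In particular $F^{\A}_n$ is invariant under $y\to1/y$ and $s\to1/s$ separately.
This is the predicted enhancement of the flavour symmetry to
$\textup{SU}(2)\times\textup U(1)$. It can also be extracted from the
transformation of Rains and Rosengren \cite{RR25}.

The recursion can be reversed.

\begin{corollary}[\textbf{Rank-lowering formula}]
Let the parameters be admissible for \eqref{rec} when $y\in\T$. Suppose that
$\max\{\abs p,\abs q,\abs h\}<\abs{c_n}^2$ and $\abs s=1$. Then for $x\in\T$ with
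$x^2\ne1$,
\begin{equation*}
F_{n-1}(x)=\frac{\Gamma(t\tau_n)}{\Gamma(\tau_n,\tau_nx^{\pm2})}
\bigl(M(c_n^{-1})F_n\bigr)(x).
\end{equation*}
\end{corollary}

\begin{proof}
Write $c=c_n$. Since $\abs h<\abs c^2$, the integral $F_n(y)$ is admissible for
$\abs c\le\abs y\le\abs c^{-1}$, so \eqref{inv} applies to it. By \eqref{rec} it
remains to show that $M(c)$ is injective on symmetric functions $\phi$ for which
$\phi(x)/\Gamma(x^{\pm2})$ is continuous on $\T$. If $M(c)\phi=0$, then
\eqref{inv} and Fubini's theorem give
$[f\phi]_x=[(M(c^{-1})f)\,(M(c)\phi)]_x=0$ for every symmetric Laurent polynomial
$f$. Hence $\phi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}\label{secproof}

Fix a square root of $q$. We first show that both sides of \eqref{main} solve
\begin{multline}\label{wave}
\la\theta\Bigl(\frac{\la\gamma}{qv},\frac Y\la\Bigr)G(q^{1/2}c,y)
-v\theta\Bigl(\frac{\gamma v}q,Y\Bigr)G(q^{-1/2}c,y)\\
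=\la\theta\Bigl(\frac{\la\gamma}{qY},\frac v\la\Bigr)G(c,q^{1/2}y)
-Y\theta\Bigl(\frac{\gamma Y}q,v\Bigr)G(c,q^{-1/2}y).
\end{multline}
Note that $c\to q^{\pm1/2}c$ means $v\to q^{\pm1}v$.

\begin{lemma}\label{lemuni}
The right-hand side of \eqref{main} satisfies \eqref{wave} whenever the four
shifted points are admissible.
\end{lemma}

\begin{proof}
Let $(e_1,e_2,e_3,e_4)=q^{-1/2}(cy,c/y,\gamma y/c,\la\gamma/cy)$ and
$\phi_k=\theta(e_kx^\pm)$. The four shifted integrands in \eqref{wave} are a common
factor times $\phi_1\phi_2$, $\phi_3\phi_4$, $\phi_1\phi_3$ and $\phi_2\phi_4$, in
this order.

The bracket $(u|w)=\theta(uw^\pm)/u$ is antisymmetric, and Weierstrass' addition
formula reads
\begin{equation*}
(e_2|e_3)(e|x)=(e|e_3)(e_2|x)+(e_2|e)(e_3|x).
\end{equation*}
Take $e=e_1$ and multiply by $(e_4|x)$. Then take $e=e_4$ and multiply by
$(e_1|x)$. Equating the right-hand sides gives
\begin{equation*}
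e_4\theta(e_3e_4^\pm)\phi_1\phi_2-e_2\theta(e_1e_2^\pm)\phi_3\phi_4
=e_4\theta(e_2e_4^\pm)\phi_1\phi_3-e_3\theta(e_1e_3^\pm)\phi_2\phi_4.
\end{equation*}
Since $e_4:e_2:e_3=\la:v:Y$, this is \eqref{wave} for the integrands.
\end{proof}

\begin{lemma}\label{lemmulti}
There is a $\delta>0$, depending only on $q$ and $n$, with the following property.
If $t,b,h,hv^{\pm1},hY^{\pm1}$ have modulus less than $\delta$, and in type A
$\abs q^3\le\abs d\le\abs q^{-3}$, then $G$ satisfies \eqref{wave}.
\end{lemma}

\begin{proof}
We may assume that the parameters are generic. Let $W(z)$ be the full integrand
of $G$, including the factors $\Gamma(tz^\alpha)/\Gamma(z^\alpha)$. We use that for
a function with $\Phi(p\xi)=\Phi(\xi)$ the residues of
$\Phi(\xi)\,\textup d\xi/\xi$ in a period annulus add up to zero.

\emph{Type C.} Let $g$ run over the five values $h,hv^{\pm1},hY^{\pm1}$ and put
\begin{equation*}
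\Phi(\xi)=\frac{\theta(qt\xi^2,b\xi)}{\xi\prod_g\theta(g/q\xi)}
\prod_{j=1}^n\frac{\theta(t\xi z_j^\pm)}{\theta(\xi z_j^\pm)}.
\end{equation*}
Then $\Phi(p\xi)/\Phi(\xi)=(pq)^3t^{-2n-2}/bh^5=1$. There is no pole at $\xi=h/q$,
because there $qt\xi^2=p$. The remaining poles are simple and lie at $z_j^{\pm1}$
and at $g/q$ with $g\ne h$.

The residue at $\xi=z_1$ is a constant multiple of
\begin{equation*}
R(z)=\frac{\theta(tz_1^2,qtz_1^2,bz_1)}{z_1\theta(z_1^2)\prod_g\theta(g/qz_1)}
\prod_{j=2}^n\frac{\theta(tz_1z_j^\pm)}{\theta(z_1z_j^\pm)}.
\end{equation*}
With $\hat z_1=1/qz_1$, the part of $WR$ that depends on $z_1$ is
\begin{multline*}
\frac{\theta(z_1^{-2};q)}{z_1}\,
\Gamma(tz_1^{-2},t\hat z_1^{-2},b/z_1,b/\hat z_1)\prod_g\Gamma(gz_1,g\hat z_1)\\
\times\prod_{j=2}^n\Gamma(tz_j^\pm/z_1,tz_j^\pm/\hat z_1)\,\theta(z_j^\pm/z_1;q).
\end{multline*}
Under $z_1\to\hat z_1$ the first factor changes sign and the rest is invariant.
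For small $\delta$ there are no poles in $1\le\abs{z_1}\le\abs q^{-1}$. Hence the
integral of $WR$ over $\T^n$ vanishes. By the symmetry of $W$, the same holds for
each of the residues at $z_j^{\pm1}$.

Up to a factor common to all four values of $g$, the residue at $\xi=hv/q$ is
\begin{equation*}
-\frac{v\theta(\gamma v/q)}{D\,\theta(v)}
\prod_{j=1}^n\frac{\theta(hz_j^\pm/v)}{\theta(hvz_j^\pm/q)},
\qquad D=\frac{\theta(vY^\pm)}v.
\end{equation*}
The product over $j$ turns $W$ into the integrand of $G(q^{-1/2}c,y)$. The other
three residues follow by $v\to1/v$ and $v\leftrightarrow Y$. The first
substitution fixes $D$ and the second changes its sign. Integrating the sum of
all residues against $W$, and multiplying by $D\,\theta(v,Y)$, we obtain
\eqref{wave} with $\la=1$.

\emph{Type A.} Put
\begin{align*}
\Phi_+(\xi)&=\frac{\theta(tb\xi,hvY\xi)}{\theta(thv\xi,thY\xi)}
\prod_{j=1}^{n+1}\frac{\theta(t\xi/z_j)}{\theta(\xi/z_j)},\\
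\Phi_-(\xi)&=\frac{\theta(b/\xi,hvY\xi/q)}{\theta(hv\xi/q,hY\xi/q)}
\prod_{j=1}^{n+1}\frac{\theta(tz_j/\xi)}{\theta(z_j/\xi)}.
\end{align*}
Both are $p$-periodic, since $bt^n=h$ and $h^2t=pq$. Let $R_i^\pm(z)$ be
$\Phi_\pm(z_i)$ with the factor $j=i$ omitted. The residue theorem gives
\begin{align*}
\theta(t)\sum_iR_i^+&=\frac{t\theta(t\gamma/qv,Y/t)}{v\theta(Y/v)}
\prod_j\frac{\theta(hvz_j)}{\theta(h/qvz_j)}+(v\leftrightarrow Y),\\
\theta(t)\sum_iR_i^-&=\frac{\theta(\gamma v/q,Y)}{\theta(Y/v)}
\prod_j\frac{\theta(h/vz_j)}{\theta(hvz_j/q)}+(v\leftrightarrow Y).
\end{align*}
The two products over $j$ replace $v$ in $W$ by $qv$ and by $v/q$.

From $\Gamma(qz)=\theta(z)\Gamma(z)$ and $\theta(h/qvz)=\theta(thvz)$ we find
\begin{equation*}
(WR_1^+)(z_1,z_2,\dots,z_{n+1})=(WR_1^-)(qz_1,z_2,\dots,z_{n+1}).
\end{equation*}
All denominators of $R_1^+$ are absorbed by $W$. Thus $WR_1^+$ is a product of theta
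functions and of gamma functions with small arguments. For small $\delta$ it is
holomorphic on any prescribed compact set of $z$. By Cauchy's theorem and
symmetry, the integral of $WR_i^+$ over the torus $\prod_jz_j=q^{-1/2}d$ equals
that of $WR_i^-$ over the torus $\prod_jz_j=q^{1/2}d$.

These are exactly the values of $d$ at the shifted points of \eqref{wave}. Sum
over $i$ and multiply by $v\theta(Y/v)$, which is antisymmetric in $v$ and $Y$.
The result is \eqref{wave} with $\la=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We use induction on $n$, but only to know that $J_{n-1}(x)=J_{n-1}(1/x)$. This is
clear in type C and for $n=1$. Otherwise it follows from \eqref{rec} in rank $n-1$.

Fix $q$ and a small $b\ne0$, and regard $h=b\tau$ as a function of $t$. If
$\tau=t^k$, then $p=b^2t^{2k+1}/q$. Let $c/b$, $y$ and $s$ range over the annulus
$\abs q<\abs{\,\cdot\,}<\abs q^{-1}$. For small $t$ both sides of \eqref{main} are
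admissible and holomorphic in $t$, including at $t=0$. Both satisfy \eqref{wave}
when the shifted points stay in this range.

On the left of \eqref{main} the parameters $b$ and $hv=c^2/b$ are independent of
$t$. On the right the same holds for $cy$ and $c/y$. Apart from these and the
denominators $\Gamma(z^\alpha)$, consider any gamma function in \eqref{main},
including those in $J_{n-1}$. Its argument is a monomial independent of $t$ times
one of
\begin{equation*}
t,\quad tb,\quad h,\quad \tau,\quad \gamma,\quad \la\gamma,\quad t\tau,\quad h^2,
\quad\tau^2.
\end{equation*}
These have order in $t$ between $1$ and $2k$, while $p$ has order $2k+1$. All
such gamma functions are therefore units of $\Ser$. Let $\Delta(c,y)$ be the
difference of the two sides of \eqref{main}, divided by $\Gamma(c^2)$. By
Proposition~\ref{proprep} its Taylor series belongs to $\Ser$.

Next we evaluate this series at $c=1$, where $h/v=h^2b$. On the left,
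Proposition~\ref{proprep} sets the last variable equal to $b$. For the other
variables we use
\begin{equation*}
\Gamma(tb^\pm z_i^\pm,h^2bz_i^\pm)=\Gamma(tbz_i^\pm),\qquad
\Gamma(tbz_i,tb/z_i,tz_i/b,h^2b/z_i)=\Gamma(tbz_i^\pm)
\end{equation*}
in types C and A respectively. Since $tb$ equals $ht^{-2(n-1)}$ in type C and
$ht^{-(n-1)}$ in type A, and $d/b=s/y$, the remaining integral is $J_{n-1}(y)$.
Using $tb^2=pq/\tau^2$, the factor in front of it is
\begin{align*}
\Gamma(t,tb^{\pm2},hb^\pm,h^2b^2,h^2,hY^\pm b^\pm)
&=\frac{\Gamma(\gamma,\tau,\gamma Y^\pm,\tau Y^\pm)}{\Gamma(\tau^2)}
&&\text{in type C},\\
\Gamma\bigl(t,tb^2,h^2,h(Yb)^\pm\bigr)
&=\frac{\Gamma(\gamma Y,\tau/Y)}{\Gamma(\tau^2)}&&\text{in type A}.
\end{align*}
On the right, Proposition~\ref{proprep} in rank one sets $x=y$ and gives
\begin{equation*}
\frac{\Gamma(\tau,t\tau)}{\Gamma(\tau^2)}\,
\Gamma(\gamma Y,\gamma,\la\gamma,\la\gamma/Y,\tau Y^\pm)\,J_{n-1}(y).
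\end{equation*}
Because $t\tau\gamma=pq$, this agrees with the left-hand side in both types.
Hence $\Delta(1,y)=0$.

Dividing \eqref{wave} by $v\Gamma(c^2)$ yields
\begin{multline*}
\theta(Y)\Delta(q^{-1/2}c,y)
=\theta\Bigl(\frac{\la\gamma}{qY},\frac\la v\Bigr)\Delta(c,q^{1/2}y)
-Y\theta\Bigl(\frac{\gamma Y}q,\frac1v\Bigr)\Delta(c,q^{-1/2}y)\\
-\frac Yv\,\theta\Bigl(\frac{\la\gamma}{qv},\frac\la Y,c^2\Bigr)\Delta(q^{1/2}c,y).
\end{multline*}
All coefficients lie in $\Ser$, and $1/v$ has order $k\ge1$. Suppose that
$\Delta\ne0$, and let $P(c,y)$ be its first non-zero Taylor coefficient. Then $P$ is
a Laurent polynomial with
\begin{equation*}
(1-y^2)P(q^{-1/2}c,y)=P(c,q^{1/2}y)-y^2P(c,q^{-1/2}y),\qquad P(1,y)=0.
\end{equation*}
By induction $P(q^{-m/2},y)=0$ for all $m\ge0$. Thus $P=0$, a contradiction.

This proves \eqref{main} on a non-empty open set of $(t,h,c,y,s)$, and hence for
all admissible parameters.
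\end{proof}

\section{The Macdonald limit in type C}

The Macdonald limit is $p\to0$ with $q$ and $T$ fixed, so that $t\to0$. In this
section the type is C and $a=T^{1/2}t^{-n}$. This is the parameter $ht^{-2n}$ of
$F_n$ and the parameter $ht^{-2n-1}$ of $E_n$. For fixed $q$ and $y$ both
integrals are holomorphic in $(a,t)$ near the origin. Since $a\to\infty$ in the
limit, it is not clear that their Taylor series have a limit at all.

For integers $0\le N_1\le\dots\le N_n$ let
\begin{equation*}
\omega_N(T)=\frac{T^{N_1+\dots+N_n}q^{N_1^2+\dots+N_n^2}}
{(q;q)_{N_1}(q;q)_{N_2-N_1}\cdots(q;q)_{N_n-N_{n-1}}}.
\end{equation*}

\begin{theorem}\label{thmMac}
Let $n\ge1$. After the substitution $a=T^{1/2}t^{-n}$, the Taylor series of $E_n$ and
$F_n$ contain no negative powers of $t$. Their terms of degree zero in $t$ are,
respectively,
\begin{equation}\label{Mac}
\sum_N\omega_N(T)\qquad\text{and}\qquad
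\sum_N\omega_N(T)\frac{(T^2q^{2N_1};q)_\infty}{(Tq^{N_1},Tq^{N_1}y^{\pm2};q)_\infty}.
\end{equation}
\end{theorem}

By Theorem~\ref{thmCS} the same holds for the quiver integrals. The first sum in
\eqref{Mac} is the Andrews--Gordon series considered by Foda and Zhu \cite{FZ20}.

To compare with \cite{Song16} we use the Bailey chain \cite{Andrews84}. It states
that if $\beta_m=\sum_{r=0}^m\alpha_r/\bigl((q;q)_{m-r}(Tq;q)_{m+r}\bigr)$, then
\begin{equation*}
\sum_N\omega_N(T)(q;q)_{N_1}\beta_{N_1}
=\frac1{(Tq;q)_\infty}\sum_{r\ge0}T^{nr}q^{nr^2}\alpha_r.
\end{equation*}
Take $(q;q)_m\beta_m$ equal to $1$ or to $(T,Ty^{\pm2};q)_m/(T^2;q)_{2m}$, and solve
for $\alpha_r$ by the Bailey inversion. With
$A_r=(-1)^rT^{nr}q^{nr^2+\binom r2}(1-Tq^{2r})(T;q)_r/(q;q)_r$, the two sums in
\eqref{Mac} become $(T;q)_\infty^{-1}\sum_rA_rT^rq^{r^2}$ and
\begin{equation*}
\frac{(T^2;q)_\infty}{(T,T,Ty^{\pm2};q)_\infty}\sum_{r\ge0}A_r\,
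{}_4\phi_3\biggl(\begin{matrix}q^{-r},Tq^r,Ty^2,Ty^{-2}\\
-T,Tq^{1/2},-Tq^{1/2}\end{matrix};q,q\biggr).
\end{equation*}
The ${}_4\phi_3$ is the $q$-ultraspherical polynomial of degree $2r$ with parameter
$T$, normalized to be $1$ at $y=T^{1/2}$ \cite[\S7.5]{GR04}. These are the series
predicted by Song; see \cite{CTW26} for another fermionic form of the second one.

The proof of Theorem~\ref{thmMac} rests on an extension of Lemma~\ref{lempoly} to
the pinches at $aa'=q^{-m}$.

\begin{lemma}\label{lemlarge}
For an invariant Laurent polynomial $f$ we have, in $\Complex((a^{-1}))$,
\begin{equation*}
P_f(a,0)=\sum_{k\ge0}\rho_k(a)\biggl\{f(aq^k,z_2,\dots,z_n)
\prod_{j=2}^n\frac{(q^{-k}z_j^\pm/a;q)_\infty}{(az_j^\pm;q)_k}\biggr\}_{n-1},
\end{equation*}
where $\rho_k(a)=(a^{-2}q^{-2k};q)_\infty/(a^2q^k,q^{-k};q)_k$.
\end{lemma}

\begin{proof}
Keep $\abs{a'}<1$ and continue the integral in $P_f(a,a')$ to generic $a$ with
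$\abs a>1$. Each contour becomes $\T$ together with small circles around the points
$(aq^k)^{\pm1}$ for which $\abs{aq^k}>1$. Terms in which two variables lie on small
circles vanish, because $\prod_\alpha(z^\alpha;q)_\infty$ is zero at the
corresponding poles.

Put $u=aa'$. The terms with exactly one variable on a small circle add up to
\begin{equation*}
\sum_k\frac{(u;q)_k\,\rho_k(a)}{(uq^{-k}a^{-2};q)_\infty}
\biggl\{f(aq^k,z_2,\dots,z_n)\prod_{j=2}^n
\frac{(q^{-k}z_j^\pm/a;q)_\infty}{(uz_j^\pm/a;q)_\infty(az_j^\pm;q)_k}\biggr\}_{n-1}.
\end{equation*}
Let $u=q^{-m}$ and $\abs a>\abs q^{-m}$. The integral over $\T^n$ is multiplied by
$(u;q)_\infty=0$, and $(u;q)_k=0$ for $k>m$. So $P_f(a,u/a)$ equals the displayed sum
over all $k\ge0$.

Now expand in $1/a$ with $u$ free. The $k$th term is $O(a^{e-2nk})$, where $e$ is
the degree of $f$ in $z_1$. Hence every coefficient on either side is a polynomial
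in $u$. These polynomials agree at all $u=q^{-m}$, and therefore also at $u=0$.
\end{proof}

Give $t$, $a$ and $z_j$ the \emph{weights} $1$, $-n$ and $-(n+1-j)$. Then
$T=a^2t^{2n}$ has weight zero, and the weight of a monomial in $a,t$ is its degree in
$t$ at fixed $T$. Define
\begin{equation*}
\Lambda_n(f;a)=\prod_{j=1}^n(a^2t^{2j-1};q)_\infty
\biggl\{\frac f{\prod_\alpha(tz^\alpha;q)_\infty\prod_i(az_i^\pm;q)_\infty}\biggr\}_n.
\end{equation*}
By Lemma~\ref{lempoly} this is a power series in $t$ with coefficients in
$\Complex[a]$.

\begin{lemma}\label{lemweight}
Let $f$ be the Weyl orbit sum of a dominant monomial $z^\mu$. Every term of
$\Lambda_n(f;a)$ has weight at least that of $z^\mu$. The terms of exactly this weight
add up to
\begin{equation*}
\sum_N\omega_N(T)\prod_{j=1}^n(at^{j-1}q^{N_j})^{\mu_j}.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Lemma~\ref{lemlarge} to
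each power of $t$. In $\Complex((a^{-1}))[[t]]$ this gives
\begin{equation*}
\Lambda_n(f;a)=\sum_{k\ge0}
\frac{\rho_k(a)\prod_{j=1}^n(a^2t^{2j-1};q)_{2k}}{(ta^{-2}q^{-2k};q)_\infty}\,
\Lambda_{n-1}\bigl(f(aq^k,\cdot)S_k;\,taq^k\bigr),
\end{equation*}
where
\begin{equation*}
S_k=\prod_{j=2}^n
\frac{(q^{-k}z_j^\pm/a;q)_\infty}{(tq^{-k}z_j^\pm/a;q)_\infty(az_j^\pm;q)_k}.
\end{equation*}
The weights of $taq^k,z_2,\dots,z_n$ are those required in rank $n-1$, where $T$ is
replaced by $Tq^{2k}$. The monomials $1/a$ and $z_j^{\pm1}/a$ with $j\ge2$ have positive
weight, and each $a^2t^{2j-1}$ has negative weight. The terms of lowest weight in
$\rho_k$, in $S_k$ and in $\prod_j(a^2t^{2j-1};q)_{2k}$ are therefore
\begin{equation*}
\frac{a^{-2k}q^{-k(k-1)}}{(q;q)_k},\qquad
\bigl(a^{-2k}q^{-k(k-1)}\bigr)^{n-1},\qquad a^{4nk}t^{2n^2k}q^{nk(2k-1)}.
\end{equation*}
Their product is $T^{nk}q^{nk^2}/(q;q)_k$, which has weight zero.

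The unique monomial of lowest weight in $f$ is $z^\mu$. Expand $f(aq^k,\cdot)S_k$ in
orbit sums and apply the induction hypothesis. The claim follows because
\begin{equation*}
\frac{T^{nk}q^{nk^2}}{(q;q)_k}\,\omega_{N'}(Tq^{2k})=\omega_N(T)
\qquad\text{for } N=(k,k+N'_1,\dots,k+N'_{n-1}).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMac}]
We have $pq=a^2t^{4n+1}$ for $F_n$ and $pq=a^2t^{4n+3}$ for $E_n$. In both cases the
gamma functions in the numerator of the prefactor contain the factor
$\prod_{j=1}^n(a^2t^{2j-1};q)_\infty$. Hence the integral equals $\Lambda_n(f;a)$, where
$f$ collects all factors not present in the definition of $\Lambda_n$. It is a power
series in $a,t$ whose coefficients are invariant Laurent polynomials.

The series $f$ is a product of factors $(1-m)^{\pm1}$ with $m$ a monomial. Let $L$ be
the weight of $p$, so that $L=2n+1$ for $F_n$ and $L=2n+3$ for $E_n$. Then $h$ has
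weight $(L-1)/2$. Each $z_i^{\pm1}$ has weight at least $-n$, and each $z^\alpha$ has
weight at least $-2n$, with equality only for $z_1$ and $z_1^2$.

Up to powers of $p,q,y$, the monomials $m$ that involve $z$ are
\begin{equation*}
pz^\alpha,\quad ptz^\alpha,\quad h^2z^\alpha,\quad paz_i^{\pm1},\quad pz_i^{\pm1}/a,\quad
hz_i^{\pm1},\quad thz_i^{\pm1}.
\end{equation*}
Those that do not involve $z$ are, up to the same powers, $p$, $p/t$, positive
powers of $t$, and $p/t^{2j}$, $pa^2t^{2j-1}$ with $1\le j\le n$. For $E_n$ all of
these have positive weight. For $F_n$ the only exceptions are $h^2z_1^2$ and $hz_1$,
which have weight zero.

So $f$ has no terms of negative weight. Its part of weight zero is $1$ for $E_n$, and
\begin{equation*}
\frac{(h^2z_1^2;q)_\infty}{(hz_1,hy^{\pm2}z_1;q)_\infty}
\end{equation*}
for $F_n$. In the latter case $ha=T$, and Lemma~\ref{lemweight} gives \eqref{Mac}.
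\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS16}
P. Agarwal, K. Maruyoshi and J. Song, \emph{$\mathcal N=1$ deformations and RG flows of
$\mathcal N=2$ SCFTs, part II: non-principal deformations}, JHEP \textbf{12} (2016), 103.

\bibitem{Andrews84}
G. E. Andrews, \emph{Multiple series Rogers--Ramanujan type identities},
Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{BN16}
M. Buican and T. Nishinaka, \emph{Argyres--Douglas theories, the Macdonald index, and
an RG inequality}, JHEP \textbf{02} (2016), 159.

\bibitem{vdB11}
F. J. van de Bult, \emph{An elliptic hypergeometric integral with $W(F_4)$ symmetry},
Ramanujan J. \textbf{25} (2011), 1--20.

\bibitem{CTW26}
S. Chern, C. Tran and T. Wakhare, \emph{On conjectural fermionic formulas for the
Macdonald index in Argyres--Douglas theories}, arXiv:2605.02251.

\bibitem{CS26}
M. Cho and J. Song, \emph{Dual $\mathcal N=1$ Lagrangians for Argyres--Douglas theories},
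arXiv:2609.06995.

\bibitem{DO09}
F. A. Dolan and H. Osborn, \emph{Applications of the superconformal index for protected
operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories},
Nuclear Phys. B \textbf{818} (2009), 137--178.

\bibitem{FZ20}
O. Foda and R.-D. Zhu, \emph{Closed form fermionic expressions for the Macdonald index},
arXiv:1912.01896.

\bibitem{GRRY10}
A. Gadde, L. Rastelli, S. S. Razamat and W. Yan, \emph{The superconformal index of the
$E_6$ SCFT}, JHEP \textbf{08} (2010), 107.

\bibitem{GRR13}
D. Gaiotto, L. Rastelli and S. S. Razamat, \emph{Bootstrapping the superconformal index
with surface defects}, JHEP \textbf{01} (2013), 022.

\bibitem{GR04}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{Gustafson92}
R. A. Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals with many parameters
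associated to the classical groups}, SIAM J. Math. Anal. \textbf{23} (1992), 525--551.

\bibitem{HRW26}
M.-x. Huang, G.-f. Ren and X. Wang, \emph{Superconformal index identities for dual gauge
theories}, arXiv:2611.34487.

\bibitem{KNS09}
Y. Komori, M. Noumi and J. Shiraishi, \emph{Kernel functions for difference operators of
Ruijsenaars type and their applications}, SIGMA \textbf{5} (2009), 054.

\bibitem{Macdonald95}
I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MS17a}
K. Maruyoshi and J. Song, \emph{Enhancement of supersymmetry via renormalization group
flow and the superconformal index}, Phys. Rev. Lett. \textbf{118} (2017), 151602.

\bibitem{MS17b}
K. Maruyoshi and J. Song, \emph{$\mathcal N=1$ deformations and RG flows of
$\mathcal N=2$ SCFTs}, JHEP \textbf{02} (2017), 075.

\bibitem{Rains10}
E. M. Rains, \emph{Transformations of elliptic hypergeometric integrals},
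Ann. of Math. \textbf{171} (2010), 169--243.

\bibitem{Rains18}
E. M. Rains, \emph{Multivariate quadratic transformations and the interpolation kernel},
SIGMA \textbf{14} (2018), 019.

\bibitem{RR25}
E. M. Rains and H. Rosengren, \emph{$Q$-operators for the Ruijsenaars model},
arXiv:2503.18057.

\bibitem{Song16}
J. Song, \emph{Superconformal indices of generalized Argyres--Douglas theories from 2d
TQFT}, JHEP \textbf{02} (2016), 045.

\bibitem{Spiridonov01}
V. P. Spiridonov, \emph{On the elliptic beta function},
Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{Spiridonov04}
V. P. Spiridonov, \emph{A Bailey tree for integrals},
Theoret. and Math. Phys. \textbf{139} (2004), 536--541.

\bibitem{SW06}
V. P. Spiridonov and S. O. Warnaar, \emph{Inversions of integral operators and elliptic
beta integrals on root systems}, Adv. Math. \textbf{207} (2006), 91--132.

\end{thebibliography}

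\end{document}
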